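\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}

\newtheorem{theointro}{Theorem}
\newtheorem{corointro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{remas}{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Cb}{\overline{\mathfrak C}}
\newcommand{\dC}{d^{\mathfrak C}}
\newcommand{\lC}{\ell^{\mathfrak C}}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Tt}{\widetilde T}
\newcommand{\eb}{{\bar e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Sm}{\textup{(S$^-$)}}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Invariant $A_2$-complexes via Busemann functions]
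{Invariant $A_2$-complexes for surface groups:\\
a short proof via Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parreau proved that, under explicit conditions on its Fock--Goncharov
parameters, an action of a punctured surface group on a Euclidean building of
type $A_2$ preserves a cocompact complex made of triangles, strips and
segments, embedded so as to preserve the vector-valued distance. We give a
short proof, valid also for exotic buildings. It uses one scalar asymmetric
distance, bounded from below by the Busemann functions of the flags attached
to the punctures. Only half of the original edge-separation hypothesis is
needed.
\end{abstract}

\maketitle

\section*{Introduction}

Degenerating convex projective structures on a surface give rise to actions of
its fundamental group on real Euclidean buildings of type $A_2$ \cite{Par12}.
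Small invariant convex subsets are rarely available for such actions. Parreau
\cite{Par15} found a substitute for a large family of actions of punctured
surface groups: an explicit cocompact complex, weakly convex in the building,
from which the length spectrum can be read. Among later works, Martone
\cite{Mar18} described intersections of flats for positive configurations of
flags, Loftin, Tamburelli and Wolf \cite{LTW22} obtained weakly convex flat
surfaces from rays of cubic differentials, and Reid \cite{Rei23} expressed
limits of lengths through a Finsler metric with triangular unit balls. This
note gives a short proof of Parreau's theorem.

We first set up the statement. The model flat is
$\Aa=\{\lambda\in\RR^3:\lambda_1+\lambda_2+\lambda_3=0\}$, with Weyl group
$W=\mathfrak S_3$ and Weyl chamber $\Cc=\{\lambda_1>\lambda_2>\lambda_3\}$. Two
points $x,y$ of a building $X$ of type $A_2$ lie in a common flat, and their
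\emph{$\Cc$-distance} $\dC(x,y)$ is the representative in $\Cb$ of the vector
$y-x$. The \emph{$\Cc$-length} $\lC(g)$ of an automorphism $g$ is the shortest
vector in the closure of $\{\dC(x,gx):x\in X\}$.

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and
$\chi(\Sigma)<0$, and let $\Gamma=\pi_1(\Sigma)$. Let $T$ be an ideal
triangulation of $\Sigma$ and $\Tt$ its lift to the universal cover.
Throughout, $e=(k,i)$ is an oriented edge of $\Tt$, $\eb$ is the reverse edge,
and
\[
\tau=(i,j,k),\qquad \tau'=(k,l,i)
\]
are the positively ordered triangles on the left and on the right of $e$.

Let $\KK$ be an ultrametric field. Choose $Z_\tau\in\KK\setminus\{0,-1\}$ for
each triangle of $T$ and $E_e\in\KK\setminus\{0\}$ for each oriented edge.
Following Fock and Goncharov \cite{FG07}, in the normalization of \cite{Par15},
these parameters define a representation $\rho:\Gamma\to\PGL_3(\KK)$ and an
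equivariant family of flags $F_i=(p_i,D_i)$ of $\PP(\KK^3)$, indexed by the
vertices of $\Tt$ and generic on each triangle, such that
\[
Z_\tau=\mathbf b(D_i,p_ip_j,p_ip_{jk},p_ip_k),\qquad
E_e=\mathbf b(D_i,p_ip_j,p_ip_k,p_ip_{kl}).
\]
Here $p_{jk}=D_j\cap D_k$, and $\mathbf b$ is the cross ratio with
$\mathbf b(\infty,-1,0,a)=a$. Put $z_\tau=\log|Z_\tau|$ and $s_e=\log|E_e|$, and
write $t^\pm=\max(\pm t,0)$. Consider the conditions
\begin{itemize}
\item[(L)] $s_e>\max(-z_\tau^-,-z_{\tau'}^+)$ for every oriented edge $e$;
\item[\Sm] $-s_{e_1}-s_{e_2}\le z_\tau^-$ for any two distinct positively
oriented sides $e_1,e_2$ of a triangle $\tau$.
\end{itemize}
When (L) holds, $(z,s)$ determines a finite complex $K$ modelled on $(\Aa,W)$,
with fundamental group $\Gamma$ (see \S\ref{ss:complex}). The $\Cc$-distance in
its universal cover $\Kt$ is the $\Cc$-length of the geodesic, and
$\lC(\gamma,K)$ is the $\Cc$-length of a closed geodesic representing $\gamma$.

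\begin{theointro}\label{t:intro}
Suppose that $|Z_\tau+1|\ge1$ for all $\tau$, that $|E_e+1|\ge1$ for all $e$,
and that \textup{(L)} and \Sm{} hold. Then there is a $\rho$-equivariant map
$\Psi$ from $\Kt$ to the building $X$ of $\PGL_3(\KK)$ which preserves the
$\Cc$-distance.
\end{theointro}

\begin{corointro}\label{c:intro}
Under these hypotheses, $\lC(\rho(\gamma))=\lC(\gamma,K)$ for all
$\gamma\in\Gamma$. The map $\Psi$ is bilipschitz, and $\rho$ is undistorted,
faithful and proper.
\end{corointro}

\begin{remas}
(1) Theorem 1 of \cite{Par15} assumes the strict form of \Sm{} together with the
dual inequalities $-s_{\eb_1}-s_{\eb_2}<z_\tau^+$. The statement above is
therefore slightly stronger.

(2) As in \cite[\S4.2]{Par15}, the result holds for all Euclidean buildings of
type $A_2$, algebraic or not. We prove it in that generality
(Theorem \ref{t:main}).
\end{remas}

The original proof rests on the classification of triples of ideal chambers
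\cite{Par19}, on a local-to-global criterion for $\Cc$-geodesics, and on a
division of the singular segments of geodesics of $\Kt$ into four types, each
treated separately. We use none of these. The $\Cc$-distance is determined by
its first coordinate $\delta$, and $\Psi$ does not increase $\delta$, so only a
lower bound is needed. An induction along the tree dual to $\Tt$ shows that the
Busemann function of the line $D_i$ gives the exact bound when the first point
is the $i$-vertex of a triangle of $\Kt$ and the second lies on the appropriate
side. The triangle inequality then extends the bound from the corners of a cell
to the whole cell. From the theory of buildings we quote only the general facts
listed in \S\ref{ss:buildings}.

The complex $K$, the map $\Psi$ and the geometric meaning of the parameters
(\S\ref{ss:psi}) are Parreau's, as is the use of a transverse tree to exploit
the condition on $|E_e+1|$. We rederive what we need of this. Reid \cite{Rei23}
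introduced the triangular metric on flat surfaces and noted that it carries the
same information as the $\Cc$-distance. For Finsler metrics and horofunctions in
higher rank, see \cite{KaLe18,Rei25}. Lemma \ref{l:taut} is an easy case of a
principle found in \cite{HS94} and \cite{PS26}. Lemma \ref{l:gate} and
\S\ref{ss:end} are modelled on gated sets \cite{DrSc87} and on nearest-point
projections in tropical convexity \cite{DeSt04,JSY07}.

Section \ref{s:prelim} collects the preliminaries, Section \ref{s:complex}
describes the complex and its distance $\delta_K$, and Section \ref{s:actions}
proves the theorem.

\section{Geometric preliminaries}\label{s:prelim}

\subsection{The model flat}
We write vectors of $\Aa$ as pairs $(\varphi_1,\varphi_2)$, where
$\varphi_1=\lambda_1-\lambda_2$ and $\varphi_2=\lambda_2-\lambda_3$ are the
simple roots, normalized to have unit norm. Thus $\Cb$ is the positive quadrant,
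and the canonical basis of $\RR^3$ projects to
$\eps_1=(1,0)$, $\eps_2=(-1,1)$, $\eps_3=(0,-1)$. The function
\[
\delta(x,y)=\max_m\,(y_m-x_m)
\]
is convex, satisfies the triangle inequality, and is invariant under
$\Waff=W\ltimes\Aa$. The maximum is attained at the index $m$ exactly when $y-x$
belongs to the union $\Lambda_m$ of the two closed chambers containing $\eps_m$:
\begin{gather*}
\Lambda_1=\{\varphi_1\ge0,\ \varphi_1+\varphi_2\ge0\}\supset\Cb,\qquad
\Lambda_2=\{\varphi_1\le0\le\varphi_2\},\\
\Lambda_3=\{\varphi_2\le0,\ \varphi_1+\varphi_2\le0\}\supset-\Cb .
\end{gather*}
In a building we compute $\delta(x,y)$ in any flat containing $x$ and $y$. Then
\begin{equation}\label{e:dC}
\dC(x,y)=\big(\delta(x,y),\ \delta(y,x)-\delta(x,y),\ -\delta(y,x)\big)
\in\RR^3 .
\end{equation}

\subsection{Euclidean buildings}\label{ss:buildings}
Let $X$ be a real Euclidean building of type $A_2$. Its boundary is the
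incidence graph of a projective plane $\PP$. In a marked flat, the directions
$\eps_m$ are points of $\PP$ and the directions $-\eps_m$ are lines. The space of
directions at $x\in X$ likewise defines a projective plane $\PP_x$. The ray from
$x$ to a point or line $\xi$ of $\PP$ defines its \emph{image $\bar\xi$ at $x$},
and $\xi\mapsto\bar\xi$ preserves incidence. We use the following standard facts
\cite{Tits86,KlLe97,Par00}.
\begin{itemize}
\item[(B1)] Three non-collinear points of $\PP$ lie in the boundary of a unique
flat, which contains $x$ if and only if their images at $x$ are non-collinear.
Two flags $(p,D)$, $(q,L)$ that are opposite ($p\notin L$, $q\notin D$) are
joined by a unique flat, which contains $x$ if and only if their images at $x$
are opposite.
\item[(B2)] For any line $D$, every segment has an initial piece contained in a
flat with $D$ in its boundary.
\item[(B3)] Each point $p\in\PP$ has a \emph{transverse tree} $X_p$, whose ends
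are the lines through $p$, and a projection $\pi_p:X\to X_p$. A marked flat
sending $\Cc$ to $(p,D)$ projects onto the geodesic joining the two lines
through $p$ in its boundary, and $\varphi_2$ is an arclength parameter on this
geodesic, increasing towards $D$. Two lines through $p$ have distinct images at
$x$ if and only if the geodesic joining them contains $\pi_p(x)$.
\end{itemize}

For four ends of a tree, the \emph{cross ratio} $\beta(\xi_1,\xi_2,\xi_3,\xi_4)$
is the signed distance on the geodesic $(\xi_3,\xi_1)$, counted towards $\xi_1$,
from the projection of $\xi_2$ to that of $\xi_4$. It is invariant under double
transpositions. Directly from the definition,
\begin{equation}\label{e:meet}
\beta(\xi_1,\xi_4,\xi_2,\xi_3)\le0
\iff\text{the geodesics $(\xi_1,\xi_3)$ and $(\xi_2,\xi_4)$ meet,}
\end{equation}
where the left side is read as $+\infty$ if $\xi_2=\xi_4$. The geodesics always
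meet when $\beta(\xi_1,\xi_2,\xi_3,\xi_4)\ne0$. By (B3), $\beta$ is defined on
concurrent lines of $\PP$. For the building of $\PGL_3(\KK)$ we have
$\PP=\PP(\KK^3)$ and $\beta=\log|\mathbf b|$.

\subsection{Busemann functions}
For a line $D$ of $\PP$, let $h_D$ be a Busemann function centred at $D$. It is
convex. We scale it so that it equals $\lambda_m$, up to an additive constant,
on every marked flat in which $D$ is the direction $-\eps_m$.

\begin{lemm}\label{l:bus}
Let $D$ be a line and let $x\in X$.
\begin{enumerate}
\item For all $y$ we have $h_D(y)-h_D(x)\le\delta(x,y)$. For given $x$ and $y$,
whether equality holds depends only on the image of $D$ at $x$.
\item Let $C$ be a closed Weyl chamber with tip $x$ and boundary $(q,L)$, and
suppose that $\bar q\notin\bar D$ at $x$. Then $C$ lies in a flat in which $q$
and $D$ are opposite directions. In particular, for all $y\in C$, equality holds
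in \textup{(1)} and $\bar q\notin\bar D$ at $y$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Parametrize $[x,y]$ by $[0,1]$. By (B2), the right derivative of $h_D$ is at
each time one of the three coordinates of $\dC(x,y)$, so it is at most
$\delta(x,y)$. By convexity, equality holds if and only if the initial
derivative is $\delta(x,y)$. That derivative is determined by the angle at $x$
between $y$ and $D$.

(2) A flat through $x$ with $D$ in its boundary provides two points of $D$ with
distinct images at $x$. Since $\bar D\ne\bar L$, one of them, say $r$, satisfies
$\bar r\notin\bar L$. By (B1), the flat joining $(q,L)$ to $(r,D)$ contains $x$,
hence $C$.
\end{proof}

Equality holds in (1) for a suitable line in the boundary of a flat containing
$x$ and $y$. Hence $\delta$ satisfies the triangle inequality on $X$.

\section{The $A_2$-complex and its triangular distance}\label{s:complex}

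\subsection{Construction of the complex}\label{ss:complex}
Let $(z,s)$ be real parameters on $T$ satisfying (L). Applying (L) to $e$ and to
$\eb$ gives
\begin{equation}\label{e:L}
s_e\le0\quad\Longrightarrow\quad
z_\tau<s_e,\qquad z_{\tau'}>-s_e,\qquad s_\eb>0 .
\end{equation}
The \emph{cells} of $\Kt$ are the following subsets of $\Aa$, taken up to
$\Waff$ \cite[\S3.3]{Par15}. The cell $K^\tau$ is the equilateral triangle with
vertices
\[
v_i=(0,0),\qquad v_j=(-z_\tau^-,-z_\tau^+),\qquad v_k=(-z_\tau^+,-z_\tau^-).
\]
It is a point if $z_\tau=0$. We denote the vertices of $K^{\tau'}$ by
$v'_k,v'_l,v'_i$. The cell $K^e$ is the segment from $v_i=(0,0)$ to
$v'_k=(s_\eb,s_e)$ if $s_e,s_\eb>0$, and otherwise the parallelogram with sides
parallel to the axes having this segment as a diagonal. It is identified with
$K^\eb$ by $(\varphi_1,\varphi_2)\mapsto(s_e-\varphi_2,s_\eb-\varphi_1)$. Its
points $b_e=(-s_\eb^-,-s_e^-)$ and $b_\eb=(s_\eb^+,s_e^+)$ satisfy
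\begin{equation}\label{e:box}
K^e\subset(b_e+\Cb)\cap(b_\eb-\Cb).
\end{equation}
By \eqref{e:L}, the segment $[b_e,v_i]$ is contained in the side $[v_k,v_i]$ of
$K^\tau$. We glue $K^e$ to $K^\tau$ along it and call it a \emph{gate}. The other
gate of $K^e$ is $[b_\eb,v'_k]\subset K^{\tau'}$. A gate is a point or a singular
segment, and two gates of a cell are disjoint unless that cell is a point.

The resulting space $\Kt$ is a tree of convex cells glued along gates. Its length
metric $d$ is therefore CAT(0) \cite[II.11]{BrHa}. The group $\Gamma$ acts on it
freely, properly and cocompactly, with quotient $K$. The $\Cc$-distance in $\Kt$
is the sum of the $\Cc$-lengths of the pieces of the geodesic in the successive
cells.

\subsection{The distance $\delta_K$}
Let $\delta_K(x,y)$ be the infimum of the $\delta$-lengths
$\sum_r\delta(x_r,x_{r+1})$ of sequences from $x$ to $y$ in which consecutive
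points share a cell. An excursion out of a cell returns through the gate by which
it left, so the triangle inequality removes all excursions, outermost first. Thus
$\delta_K=\delta$ on each cell. In general it suffices to consider \emph{chains}
\[
x=x_0,\quad x_1\in G_1,\quad\dots,\quad x_n\in G_n,\quad x_{n+1}=y,
\]
where $G_1,\dots,G_n$ are the gates on a shortest path of cells from $x$ to $y$.
The same holds for $d$.

\begin{lemm}\label{l:taut}
The geodesic from $x$ to $y$ has $\delta$-length $\delta_K(x,y)$. Hence
\eqref{e:dC} holds in $\Kt$ with $\delta_K$ in place of $\delta$.
\end{lemm}

\begin{proof}
Among the chains of least $\delta$-length, choose one of least Euclidean length.
If $G_r$ is not a point, unfold its two cells in $\Aa$ on opposite sides of the
wall containing it. As functions of $x_r$ on this wall, both lengths are convex,
and both are minimal at a point $o$ where $[x_{r-1},x_{r+1}]$ meets the wall. On
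$G_r$, both are therefore minimal at the point nearest to $o$. So our chain
minimizes the Euclidean length in each variable separately. This length is convex
on $G_1\times\dots\times G_n$. It is also differentiable, because consecutive
points are distinct except across a cell reduced to a point. Hence our chain is
a global minimum, that is, the geodesic.
\end{proof}

\begin{lemm}\label{l:gate}
Let $y$ be a point of a cell $Q_0$, let $Q$ be another cell, and let $G$ be the
gate of $Q$ leading to $Q_0$. There is $c\in G$ such that
$\delta_K(x,y)=\delta(x,c)+\delta_K(c,y)$ for all $x\in Q$.
\end{lemm}

\begin{proof}
By induction, on the cell across $G$ the function $\delta_K(\cdot,y)$ equals
$\delta(\cdot,c')$ plus a constant, for some point $c'$ of that cell. Along a
wall, every function $\delta(\cdot,c')$ is the maximum of two affine functions
whose slopes have opposite signs and do not depend on $c'$. So if $c$ is the
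minimum point of $\delta_K(\cdot,y)$ on $G$, then
$\delta_K(g,y)=\delta(g,c)+\delta_K(c,y)$ for all $g\in G$. Now minimize
$\delta(x,g)+\delta_K(g,y)$ over $g\in G$.
\end{proof}

\section{Invariant complexes for actions on buildings}\label{s:actions}

\subsection{Main result}
Let $\rho$ be an action of $\Gamma$ by automorphisms of a building $X$ of type
$A_2$. Let $F_i=(p_i,D_i)$ be an equivariant family of flags of $\PP$, indexed by
the vertices of $\Tt$. Assume that it is generic on each triangle: the three
flags are pairwise opposite, their points are not collinear and their lines are
not concurrent. The geometric invariants of this family are
\begin{align*}
z_\tau&=\beta(D_i,p_ip_j,p_ip_{jk},p_ip_k),&
z'_\tau&=\beta(D_i,p_ip_k,p_ip_j,p_ip_{jk}),\\
s_e&=\beta(D_i,p_ip_j,p_ip_k,p_ip_{kl}),&
s'_e&=\beta(D_i,p_ip_{kl},p_ip_j,p_ip_k).
\end{align*}

\begin{theo}\label{t:main}
Suppose that $(z,s)$ satisfies \textup{(L)} and \Sm, and that
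\begin{itemize}
\item[\textup{(FT)}] $z'_\tau\le0$ for every triangle $\tau$;
\item[\textup{(FE)}] $s'_e\le0$ for every oriented edge $e$.
\end{itemize}
Then there is a $\rho$-equivariant map $\Psi:\Kt\to X$ which preserves the
$\Cc$-distance, and the conclusions of Corollary \ref{c:intro} hold.
\end{theo}

In the algebraic case $z'_\tau=-\log|Z_\tau+1|$ and $s'_e=-\log|E_e+1|$, so
Theorem \ref{t:intro} and Corollary \ref{c:intro} follow.

\subsection{Construction of $\Psi$}\label{ss:psi}
Write $\pi_i=\pi_{p_i}$. Let $A_\tau$ be the flat defined by $p_i,p_j,p_k$, marked
so that these points are the directions $\eps_1,\eps_2,\eps_3$. For $x\in A_\tau$,
let $t_i(x)$ be the position of $\pi_i(x)$ on the geodesic $(p_ip_k,p_ip_j)$,
counted towards $p_ip_j$ from the projection of $D_i$. Define $t_j$ and $t_k$ by
cyclic permutation. By (B3), the functions $t_i,t_j,t_k$ equal
$\varphi_2,\,-\varphi_1-\varphi_2,\,\varphi_1$ up to constants, and at every point
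of $A_\tau$
\begin{equation}\label{e:t}
\bar p_j\notin\bar D_i\iff t_i\ge0,\qquad\qquad
\bar p_k\notin\bar D_i\iff t_i\le0 .
\end{equation}

\begin{lemm}\label{l:sum}
We have $t_i+t_j+t_k=z_\tau$.
\end{lemm}

\begin{proof}
The sum is constant, and we evaluate it at the point $x$ where $t_j=t_k=0$. There,
by \eqref{e:t}, each of $\bar D_j$ and $\bar D_k$ contains only one vertex of the
triangle $\bar p_i\bar p_j\bar p_k$. Their intersection $\bar p_{jk}$ thus lies on
none of its sides. So $p_ip_j$, $p_ip_k$, $p_ip_{jk}$ have distinct images, and
$\pi_i(x)$ is the centre of their tripod by (B3). Hence
$t_i(x)=\beta(p_ip_j,D_i,p_ip_k,p_ip_{jk})=z_\tau$.
\end{proof}

In particular $z_\tau$ does not depend on which vertex of $\tau$ is listed first.
Neither does (FT). By \eqref{e:meet} it is automatic if $z_\tau\ne0$, and if
$z_\tau=0$ it says that $\bar D_i,\bar D_j,\bar D_k$ are not concurrent at the
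point $t_i=t_j=t_k=0$.

Define $v_i\in A_\tau$ by $(t_i,t_j,t_k)=(0,-z_\tau^-,z_\tau^+)$, and $v_j,v_k$ by
cyclic permutation. With the origin at $v_i$ we have
\[
t_i=\varphi_2,\qquad t_k=\varphi_1+z_\tau^+,\qquad
v_j=(-|z_\tau|,z_\tau^+),\qquad v_k=(-z_\tau^+,-z_\tau^-).
\]
The triangle $v_iv_jv_k$ is thus $K^\tau$ if $z_\tau\le0$, and its reflection in
the wall $\varphi_2=0$ otherwise. This defines $\Psi$ on $K^\tau$.

Let $A_e$ be the flat joining $F_k$ to $F_i$. By (B1) and \eqref{e:t},
\[
A_\tau\cap A_e=\{t_i\le0\le t_k\}\supset[v_k,v_i].
\]
Mark $A_e$ so that $0$ goes to $v_i$ and $\Cc$ to $F_i$. The markings of $A_\tau$
and $A_e$ agree on their intersection, since both send $0,\eps_1,\eps_3$ to
$v_i,p_i,p_k$. Symmetrically, $A_e$ contains the points $v'_k,v'_i$ defined by
$\tau'$.

\begin{lemm}\label{l:edge}
The point $\pi_i(v'_k)$ is the projection of $p_ip_{kl}$ on the geodesic
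$(p_ip_k,D_i)$. In $A_e$ we have $v'_k=(s_\eb,s_e)$.
\end{lemm}

\begin{proof}
By (FT) and \eqref{e:meet}, the geodesic $(D_i,p_ip_{jk})$ meets
$(p_ip_k,p_ip_j)$. It does so along the segment from $t_i=0$ to $t_i=z_\tau$. As
$t_i(v_j)=z_\tau^+$, the point $\pi_i(v_j)$ is the centre of the tripod
$(D_i,p_ip_j,p_ip_{jk})$. The same statement for the triangle $(i,k,l)$ is the
first assertion. Since $\pi_i(v_i)$ is the projection of $p_ip_j$ on
$(p_ip_k,D_i)$, we get $\varphi_2(v'_k)=s_e$. Reversing $e$ exchanges $v_i$ and
$v'_k$ and replaces $\varphi_2$ by $-\varphi_1$ up to a constant, so
$\varphi_1(v'_k)=s_\eb$.
\end{proof}

We define $\Psi$ on $K^e$ by the marking of $A_e$. By the above, this does not
depend on the orientation of $e$ and agrees with the previous definition on both
gates. The map $\Psi$ is equivariant because it is determined by the flags.

\subsection{Calibration by the lines $D_i$}
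From now on a point of $\Kt$ and its image have the same name, and $\delta(x,y)$
is the distance between the images in $X$. On each cell $\Psi$ is the restriction
of a marked flat, so for every line $D$
\[
h_D(y)-h_D(x)\ \le\ \delta(x,y)\ \le\ \delta_K(x,y).
\]
We say that $D$ \emph{calibrates} $(x,y)$ if the three terms are equal. If $D$
calibrates $(x,x')$ and $(x',y)$, then it calibrates $(x,y)$; we use this without
mention. By Lemma \ref{l:bus}(1), whether $D$ calibrates $(x,y)$ depends only on
the image of $D$ at $x$.

In $A_\tau$, the triangle $K^\tau$ lies in $v_i+\Lambda_2$ or in $v_i+\Lambda_3$,
and $t_i(v_i)=0$. So \eqref{e:t} and Lemma \ref{l:bus}(2) give
\begin{equation}\label{e:tri}
D_i\text{ calibrates }(v_i,x)\text{ for all }x\in K^\tau .
\end{equation}

\begin{prop}\label{p:cal}
Let $y$ be a point of a cell $Q_0$ which is $K^e$ or lies on the left of $K^e$.
\begin{enumerate}
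\item $D_i$ calibrates $(b_\eb,y)$.
\item If $s_e>0$, so does every line $D$ such that $\bar p_k\notin\bar D$ at
$b_\eb$.
\item If $s_e\le0$, then $D_l$ calibrates $(v'_k,y)$.
\item $D_i$ calibrates $(v'_i,y)$, and $D_l$ calibrates $(v'_l,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the distance from $K^e$ to $Q_0$ in the tree of cells.
If $Q_0$ is neither $K^e$ nor $K^\tau$, let $f$ be the one of the edges $(j,i)$,
$(k,j)$ which leads to it. The proposition holds for $f$, whose right triangle is
$\tau$. By (4) for $f$, or by \eqref{e:tri} if $Q_0=K^\tau$,
\begin{equation}\label{e:ind}
D_i\text{ calibrates }(v_i,y)\text{ whenever }Q_0\ne K^e .
\end{equation}

\emph{Proof of \textup{(1)} and \textup{(2)}.}
The Weyl chamber $C=b_\eb-\Cb$ of $A_e$ has boundary $F_k$ and contains $K^e$. Let
$D$ be a line with $\bar p_k\notin\bar D$ at $b_\eb$, for instance $D_i$. By Lemma
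\ref{l:bus}(2), $D$ calibrates $(b_\eb,x)$ for all $x\in K^e$, including $x=v_i$.
With \eqref{e:ind}, this proves (1). If $s_e>0$, the segment from $v_i$ to
$(0,s_e)$ is nontrivial, lies in $C$, and points away from $p_k$. By the same
lemma it begins both the ray to $D$ and the ray to $D_i$. So $\bar D=\bar D_i$ at
$v_i$, and \eqref{e:ind} holds for $D$ too. This proves (2).

\begin{figure}[ht]
\begin{tikzpicture}[x={(0.9cm,0cm)},y={(0.45cm,0.78cm)},font=\small]
\filldraw[fill=black!12] (0,0)--(-4,0)--(0,-4)--cycle;
\filldraw[fill=black!4] (0,0)--(2.5,0)--(2.5,-1.2)--(0,-1.2)--cycle;
\draw[ultra thick] (0,0)--(0,-1.2) (-4,0)--(-2.7,0) (0,-4)--(-1.5,-2.5);
\draw[dashed] (-4.5,-1.2)--(2.5,-1.2)--(2.5,1.1) (2.5,-1.2)--(5,-3.7);
\node[above] at (0,0) {$v_i$};
\node[left] at (-4,0) {$v_j$};
\node[below] at (0,-4) {$v_k$};
\node[right] at (2.5,-1.2) {$v'_k$};
\node[right] at (2.5,0) {$b_\eb$};
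\node[below right] at (0,-1.2) {$b_e$};
\node[above] at (-2.7,0) {$b_{(i,j)}$};
\node[left] at (-1.5,-2.5) {$b_{(j,k)}$};
\node at (-1,-1.9) {$K^\tau$};
\node at (1.25,-0.6) {$K^e$};
\node at (4.8,-0.7) {$v'_k+\Lambda_1$};
\node at (0.9,0.9) {$v'_k+\Lambda_2$};
\node at (2.4,-3) {$v'_k+\Lambda_3$};
\end{tikzpicture}
\caption{The flat $A_\tau$ when $s_e<0$. The gates of $K^\tau$ are drawn thick.}
\label{f:strip}
\end{figure}

\emph{Proof of \textup{(3)}.}
Put $w=-s_e$, $s=s_\eb$ and $u=-z_\tau$. By \eqref{e:L} we have $0\le w<u$, $s>0$
and $z_{\tau'}>0$. The cell $K^e=[0,s]\times[-w,0]$ lies in $A_\tau\cap A_e$, so we
may work in $A_\tau$ (Figure \ref{f:strip}), where
\[
v_i=(0,0),\quad v_j=(-u,0),\quad v_k=(0,-u),\quad b_e=(0,-w),\quad v'_k=(s,-w).
\]

We claim that, at $v'_k$, the line $\bar D_l$ contains none of
$\bar p_i,\bar p_j,\bar p_k$. For $p_i$ and $p_k$ this is \eqref{e:t} for $\tau'$,
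since $t_l(v'_k)=-z_{\tau'}^-=0$. In particular $\bar D_l\ne\bar D_k$. Next,
\eqref{e:t} for $\tau$ gives $\bar p_j\in\bar D_k$, since $t_k(v'_k)=s>0$. If
$\bar p_j\in\bar D_l$, then $\bar p_j=\bar p_{kl}$, so $p_ip_j$ and $p_ip_{kl}$ have
the same image. But by (FE) and \eqref{e:meet}, the geodesic joining these two
lines meets $(p_ip_k,D_i)$, so it contains $\pi_i(v'_k)$ by Lemma \ref{l:edge}.
This contradicts (B3) and proves the claim.

Lemma \ref{l:bus}(2) now applies in all three sectors $v'_k+\Lambda_m$, and gives
\[
h_{D_l}(x)-h_{D_l}(v'_k)=\delta(v'_k,x)\qquad\text{for all }x\in A_\tau .
\]
For $x\in K^e\cup K^\tau$ the right side equals $\delta_K(v'_k,x)$. Indeed, if
$\varphi_2(x)\ge-w$, the segment $[v'_k,x]$ stays in $K^e\cup K^\tau$. Otherwise
both steps of the path $v'_k,b_e,x$ lie in $-\Cb\subset\Lambda_3$. So $D_l$
calibrates $(v'_k,x)$ for these $x$, which proves (3) if $Q_0$ is $K^e$ or
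$K^\tau$.

Otherwise it remains to see that $D_l$ calibrates $(b_{\bar f},y)$. Since
$z_\tau<0$, \eqref{e:L} forces $s_f>0$, so we can apply (2) for $f$.
\begin{itemize}
\item If $f=(j,i)$, we need $\bar p_j\notin\bar D_l$ at $b_{\bar f}$. This follows
from Lemma \ref{l:bus}(2), because
$b_{\bar f}\in[v_i,v_j]\subset v'_k+\Lambda_2$.
\item If $f=(k,j)$, we need $\bar p_k\notin\bar D_l$ at $b_{\bar f}$. Here
$b_{\bar f}=(-w',w'-u)$ with $w'=s_{\bar f}^-$, and $w+w'\le u$ by \Sm{} (or by
$w<u$ if $w'=0$). Hence $b_{\bar f}-v'_k=(-w'-s,\,w+w'-u)\in\Lambda_3$, and Lemma
\ref{l:bus}(2) applies again.
\end{itemize}

\emph{Proof of \textup{(4)}.}
The points $b_\eb$ and $v'_k$ belong to $K^{\tau'}$. By \eqref{e:tri} for $\tau'$,
the assertion on $D_i$ follows from (1), and the one on $D_l$ follows from (3) if
$s_e\le0$. If $s_e>0$ it follows from (2), provided that $\bar p_k\notin\bar D_l$ at
$b_\eb$, that is, $t_l(b_\eb)\le0$ in $A_{\tau'}$. Now either $b_\eb=v'_k$, where
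$t_l=-z_{\tau'}^-$; or $s_\eb<0$, and then $z_{\tau'}<0$ and $t_l\le0$ on all of
$K^{\tau'}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:end}
By \eqref{e:dC} and Lemma \ref{l:taut}, $\Psi$ preserves the $\Cc$-distance as soon
as $\delta=\delta_K$. Fix a point $y$ in a cell $Q_0$, and call $x$ \emph{good} if
$\delta(x,y)=\delta_K(x,y)$. The points of $Q_0$ are good. Let $Q$ be another cell.
By induction we may assume that all points of its gate $G$ leading to $Q_0$ are
good. Let $c\in G$ be given by Lemma \ref{l:gate}.

Let $x\in Q$, and choose $m$ with $c-x\in\Lambda_m$. It is enough to find a good
point $a\in Q$ with $x-a\in\Lambda_m$. For then
$\delta(a,c)=\delta(a,x)+\delta(x,c)$, and therefore
\begin{align*}
\delta(x,y)\ \ge\ \delta(a,y)-\delta(a,x)
&=\delta(a,c)+\delta_K(c,y)-\delta(a,x)\\
&=\delta(x,c)+\delta_K(c,y)=\delta_K(x,y).
\end{align*}

If $Q$ is a triangle, write it as $K^{\tau'}$ with $G=[b_\eb,v'_k]$. Its vertex
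$v'_k$ is in $G$, and the other two are good by Proposition \ref{p:cal}(4). For
each $m$, a triangle with singular sides lies in $a+\Lambda_m$ for one of its
vertices $a$.

Otherwise write $Q=K^e$ with $G=[b_e,v_i]$. The point $b_\eb$ is good by
Proposition \ref{p:cal}(1). By \eqref{e:box}, we can take $a=b_e$ if $m=1$ and
$a=b_\eb$ if $m=3$. If $m=2$, take $a=v_i$ when $s_\eb\le0$, and $a=v'_k$ when
$s_e\le0$; the latter is good by Proposition \ref{p:cal}(3). When $s_e,s_\eb>0$ we
have $c=b_e$, so $m=3$ can always be chosen. Thus $\Psi$ preserves the
$\Cc$-distance.

We finally deduce the conclusions of Corollary \ref{c:intro}. The vectors of $\Cb$
make an angle at most $\pi/6$ with its bisector, so in $\Kt$
\[
\tfrac{\sqrt3}{2}\,d(x,y)\le\|\dC(x,y)\|\le d(x,y).
\]
The middle term is the distance in $X$ between the images. Hence $\Psi$ is
bilipschitz. As $\Gamma$ acts freely, properly and cocompactly on $\Kt$, the action
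$\rho$ is undistorted, faithful and proper. Let $\gamma\ne1$, let $x\in\Kt$ lie on
an axis of $\gamma$, and put $g=\rho(\gamma)$ and $\lambda=\lC(\gamma,K)$. Then
$\dC(\Psi(x),g^n\Psi(x))=n\lambda$ for all $n\ge1$. Letting $n\to\infty$ shows that
$g$ moves every point of $X$ by at least $\|\lambda\|$, and the case $n=1$ then
gives $\lC(g)=\lambda$. \qed

\begin{rema}
Hypotheses \Sm{} and (FE) are needed only in Proposition \ref{p:cal}(3), when $Q_0$
lies beyond $K^\tau$. Indeed (FE) is automatic if $w>0$, and if $w=0$ then
$K^e\cup K^\tau\subset v'_k+\Lambda_3$, where only $\bar p_k\notin\bar D_l$ is used.
So (FT) and (L) alone imply that $\Psi$ preserves $\dC$ on each $K^\tau\cup K^e$,
and on the union of the three edge cells around a triangle reduced to a point.
This recovers the local theorem of \cite[\S4.2]{Par15} as well.
\end{rema}

\end{document}
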